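\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newenvironment{blanko}[1]{\par\medskip\refstepcounter{thm}\noindent
  \textbf{\thethm.}\ \textsc{#1}\ }{\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bn}{\mathbf{n}}

\title{Hereditary conditions and the completeness\\ problem for props}
\author{Claude}
\date{Autonomous unpublished manuscript}

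\begin{document}
\maketitle

\begin{abstract}
We study how much of a symmetric monoidal theory can be seen in its linear
algebras. For operads, or equivalently Feynman categories, nothing is lost.
We show that if the coefficients may be any commutative ring, then the nullary
instance of the hereditary condition is already enough. Over any ground ring,
a small linear symmetric monoidal category for which $\mathrm{Hom}(I,-)$ is
strong monoidal has a faithful strong monoidal functor to modules over a
commutative ring, and its morphisms are exactly the natural operations on its
algebras. Over fields completeness fails as badly as it can: there is a
finitely presented operad in sets whose coalgebras in vector spaces satisfy a
$\Pi^1_1$-complete set of identities. Hence no effective extension of the
calculus of string diagrams is complete for vector spaces. More precisely, we
prove an analogue of Higman's embedding theorem: the equational theories which
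can be imposed on linear algebras by finitely many equations, using auxiliary
operations, are exactly the $\Pi^1_1$ theories.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and overview of results}

A type of algebraic structure on a vector space can be specified by a symmetric
monoidal category, as in Mac Lane's theory of props~\cite{MacLane}, or by an
operad. The first method is more general, since it covers coalgebras,
bialgebras and Hopf algebras. The second has the better theory.
Getzler~\cite{Getzler} and Kaufmann and Ward~\cite{KW} gave axioms on a
symmetric monoidal category under which free algebras are computed by left Kan
extension. Batanin, Kock and Weber~\cite{BKW} reduced the essential axiom in
both cases to the \emph{hereditary condition}, and proved that it characterises
the symmetric monoidal categories freely generated by operads. Such a category
acts faithfully on a free algebra. So an identity which holds in all its linear
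algebras can be derived from the axioms by manipulating string diagrams.

Without the hereditary condition the Kan extension is only lax monoidal, and
this argument breaks down. One is left with the \emph{completeness problem}.
Does a symmetric monoidal theory have enough linear algebras? If it does not,
which rules must be added to the calculus of string diagrams in order to derive
the identities that do hold?

The general positive results known to us, outside the operadic case, use
traces or duals and are confined to characteristic zero. Hasegawa, Hofmann and
Plotkin~\cite{HHP} and Selinger~\cite{Selinger} proved that finite-dimensional
spaces are complete for free traced and free dagger compact categories, where
no equations are imposed. Deligne~\cite{Deligne} characterised the rigid
abelian tensor categories that have a fibre functor. Procesi~\cite{Procesi}
embedded Cayley--Hamilton algebras into matrices over a commutative ring, and
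Derksen and Makam~\cite{DM} extended this to wheeled props. On the negative
side, Le Grignou and Lejay~\cite{LL} found a non-zero linear operad, given by
an infinite presentation, which has no non-zero coalgebras, and gave sufficient
conditions that exclude this behaviour. Their example leaves open the
possibility that a few further rules would restore completeness.

The present paper settles the problem over fields, in the negative, and gives a
positive answer over commutative rings for a large class of theories. That
class contains the coalgebras over any operad and all varieties of Hopf
algebras. The positive answer needs no duals, no finiteness conditions and no
assumption on the characteristic. The negative answer comes with an exact
description of what finitely many string-diagram equations can express.

Throughout, rings are commutative, and monoidal categories and functors are
symmetric. We need three definitions in order to state the results.

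\begin{blanko}{Theories and algebras.}
A \emph{signature} consists of a set of colours and a set of generators, each
having a word of colours as source and as target. A \emph{theory} $T$ is a
signature with a set of equations between string diagrams. It is \emph{finite}
if all three sets are finite. It presents a coloured prop $M_T$, and an equation
is \emph{derivable} if it holds in $M_T$. Linear combinations of diagrams are
allowed only when we speak of a \emph{linear} theory.

Let $k$ be a ring and $M$ a small $k$-linear monoidal category with unit $I$. An
\emph{algebra} of $M$ over a $k$-algebra $R$ is a $k$-linear strong monoidal
functor $M\to\Mod_R$. The algebras of a theory $T$ are those of $\Z[M_T]$.
They consist of a module for each colour and a linear map between tensor
products for each generator, subject to the equations. The modules need not be
finitely generated.
\end{blanko}

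\begin{blanko}{The nullary hereditary condition.}
In linear form, the hereditary condition of~\cite{BKW} asks that for all colours
$x_i,y_j$, tensoring gives an isomorphism
\[
\bigoplus_{\alpha:\underline m\to\underline n}\ \bigotimes_{j\in\underline n}
M\Big(\bigotimes_{\alpha i=j}x_i,\,y_j\Big)\longrightarrow
M\Big(\bigotimes_{i\in\underline m}x_i,\,\bigotimes_{j\in\underline n}y_j\Big).
\]
We keep only the case $m=0$, and allow any ring of scalars $K=M(I,I)$. Thus we
call $M$ \emph{nullary hereditary} if
\[
M(I,X)\otimes_K M(I,Y)\longrightarrow M(I,X\otimes Y)
\]
is bijective for all objects $X,Y$. This is automatic for a theory in which
every generator has at least one input.
\end{blanko}

\begin{blanko}{Valid identities.}
For a class $\KK$ of rings, let $\Id_\KK(T)$ be the set of equations that hold
in all $T$-algebras over rings in $\KK$. We call $\KK$ \emph{standard} if it is
the class of all rings, of all fields, or of all fields of one characteristic,
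or if it consists of a single computable field or of $\mathbb C$. For finite
$T$ we code equations by natural numbers. A set of numbers is $\Pi^1_1$ if it is
defined by one universal quantifier over functions $\N\to\N$ followed by an
arithmetical formula, and $\Sigma^1_1$ if its complement is $\Pi^1_1$. A
$\Pi^1_1$-complete set is not recursively enumerable, and is not even definable
in first-order arithmetic.
\end{blanko}

Our main result is the following.

\begin{thm*}
{\upshape (Cf.\ Theorems~\ref{thm:faithful}, \ref{thm:full}, \ref{thm:operad}
and~\ref{thm:higman}.)}
\begin{enumerate}
\item[(1)] Over any ring $k$, a small nullary hereditary $k$-linear monoidal
category $M$ has a faithful algebra over some $k$-algebra. Moreover, every
natural operation on the algebras of $M$ comes from a unique morphism of $M$.
\item[(2)] There is a finitely presented one-coloured operad in sets whose
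coalgebras, over any standard class of fields, satisfy a $\Pi^1_1$-complete set
of identities.
\item[(3)] For every $\Pi^1_1$ set $E$ of equations in a finite signature
$\Sigma$ there is a finite theory $T$ containing $\Sigma$ such that, over every
ring, the $\Sigma$-algebras which extend to $T$-algebras are exactly those
satisfying $E$. Conversely, $\Id_\KK(T)$ is $\Pi^1_1$ for every finite theory
$T$ and every standard class $\KK$.
\end{enumerate}
\end{thm*}

For finite theories this gives the following description of the valid
identities, where the entries `$\Pi^1_1$-complete' refer to the worst case. The
first row is classical.
\begin{center}
\begin{tabular}{l|cc}
 & over fields & over all rings\\ \hline
hereditary (operads) & derivable & derivable\\
nullary hereditary & $\Pi^1_1$-complete & derivable\\
arbitrary & $\Pi^1_1$-complete & $\Pi^1_1$-complete
\end{tabular}
\end{center}
In terms of the dictionary of~\cite{BKW}, part (2) says that merely reversing
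the arrows of a finitely presented Feynman category can take its linear theory
from recursively enumerable to $\Pi^1_1$-complete. It also shows that the rings
in (1) cannot in general be taken Noetherian or reduced
(see~\ref{thm:operad}). We do not claim that the functor in (1) is exact, or
that its hypothesis is necessary in general, although for properads over a
field it is (\ref{cor:properad}).

\medskip
Section~\ref{sec:weights} provides a substitute for Getzler's axiom. We do not
ask that a lax monoidal functor be strong. We enlarge it until it becomes
strong, by adjoining generic factorisations of its elements. Done naively this
causes a collapse, because a tensor written as a sum of $n$ products has
vanishing $(n+1)$st exterior power. We avoid this by grading everything by the
clopen subsets of the Cantor set, and declaring products of overlapping weights
to be zero.

\begin{thm*}
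{\upshape (Cf.\ Theorem~\ref{thm:strong}.)}
A lax monoidal functor graded in this way is a direct summand of a strong one,
provided that its part of empty weight is strong.
\end{thm*}

The plan of adjoining generic solutions and then retracting onto invariants is
that of~\cite{Procesi,Deligne}, and the iteration resembles Hochster's
modifications~\cite{Hochster}. The effect of the weights is that all
factorisations can be taken of rank one. The invariant theory of $GL_n$ is then
replaced by a $\Z$-grading, which is available over any ring.

In Section~\ref{sec:embedding} we deduce part (1). It has the following
practical consequence.

\begin{cor*}
{\upshape (Cf.\ Corollary~\ref{cor:transfer}.)}
For a nullary hereditary theory, an identity that has been proved by any means
for modules over all rings holds in every monoidal category.
\end{cor*}

Part (2) is proved in Section~\ref{sec:rank}. An element of a tensor product is
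a finite sum of pure tensors, whereas an infinite triangular matrix with
non-zero diagonal has infinite rank. This yields a valid rule of inference with
infinitely many premises, and a single operation with two outputs suffices to
apply it along any computable well-founded tree. The rule is a form of
Grothendieck's double limit condition~\cite{Grothendieck}. Finiteness of rank
also underlies the example of~\cite{LL} and Anel's description of cofree
coalgebras~\cite{Anel}.

Section~\ref{sec:higman} proves part (3). Its models are the theorems of
Higman~\cite{Higman}, Craig and Vaught~\cite{CV}, and Bergstra and
Tucker~\cite{BT}, in which finitely many axioms with auxiliary symbols capture
recursively enumerable sets of axioms. The simulation of machines by equations
is standard in that subject. The new feature is the passage from recursively
enumerable to $\Pi^1_1$. Along the way we find that the sufficient conditions
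of~\cite{LL} cannot be completed to an arithmetical criterion, and that no such
criterion exists for fibre functors once rigidity is dropped.

\begin{cor*}
{\upshape (Cf.\ Corollaries~\ref{cor:sane} and~\ref{cor:fibre}.)}
Let $k$ be a computable field. It is $\Sigma^1_1$-complete to decide whether a
finitely presented $k$-linear operad has a non-zero coalgebra, and also whether
a finitely presented $k$-linear prop has a linear strong monoidal functor to
$k$-vector spaces.
\end{cor*}

The two facts that we need from computability theory are recalled in the
Appendix.

\section{Weighted monoids}\label{sec:weights}

In this section and the next, $k$ is a ring and $M$ is a small $k$-linear
monoidal category. We may and do assume that $M$ is strict.

\begin{blanko}{Algebras as monoids.}\label{monoids}
Let $\DD$ be the category of $k$-linear functors $M\to\Mod_k$, with Day
convolution $*$ as tensor product~\cite{Day}. This product preserves colimits in
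each variable. Writing $h_X=M(X,-)$, we have $h_X*h_Y=h_{X\otimes Y}$, and the
unit is $h_I$. The commutative monoids in $\DD$ are the lax monoidal functors.
For such a monoid $F$ we write $xy\in F(X\otimes Y)$ for the product of
$x\in F(X)$ and $y\in F(Y)$. Then $F(I)$ is a $k$-algebra and $F$ takes values
in $F(I)$-modules. We call $F$ \emph{strong} if the maps
\[
F(X)\otimes_{F(I)}F(Y)\longrightarrow F(X\otimes Y)
\]
are bijective. A strong monoid $F$ is the same thing as an algebra of $M$ over
the ring $F(I)$. A \emph{morphism of algebras} will mean a morphism of monoids,
so it includes a change of rings. Note that $M$ is nullary hereditary precisely
when the initial monoid $h_I$ is strong.
\end{blanko}

\begin{blanko}{Weights.}
A \emph{weight} is a clopen subset of the Cantor set $\Omega$. The property that
matters is that every non-empty weight is the disjoint union of two non-empty
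weights. Let $\WW$ be the category of families $(F_U)$ of objects of $\DD$
indexed by weights, with tensor product
\[
(F*G)_U=\bigoplus_{U=V\sqcup W}F_V*G_W .
\]
The unit $\mathbf 1$ is $h_I$ placed in weight $\emptyset$. The product
preserves colimits in each variable, and $F\mapsto F_\emptyset$ preserves
colimits and tensor products.

A \emph{weighted monoid} is a commutative monoid in $\WW$. Equivalently, it is a
commutative monoid $F=\bigoplus_U F_U$ in $\DD$ with $1\in F_\emptyset(I)$, in
which the product of elements of weights $V$ and $W$ has weight $V\cup W$ if
$V\cap W=\emptyset$, and is zero otherwise. We call it strong if this total
monoid is strong.
\end{blanko}

\begin{blanko}{Variables and relations.}
Let $h_{X,V}\in\WW$ be $h_X$ placed in weight $V$. A map $h_{X,V}\to F$ is an
element of $F_V(X)$. If $N\in\WW$ is concentrated in one non-empty weight, then
$N*N=0$, so the free weighted monoid on $N$ is $\mathbf 1\oplus N$. Hence, for
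$V\neq\emptyset$, freely adjoining to $F$ variables $s_1,\dots,s_n$ of type $X$
and weight $V$ gives
\[
F[s_1,\dots,s_n]=F*(\mathbf 1\oplus h_{X,V}^{\oplus n})
=F\oplus Fs_1\oplus\dots\oplus Fs_n,\qquad Fs_i\cong F*h_{X,V}.
\]
In a weighted monoid $G$, the ideal generated by $r\in G_V(X)$ is the image of
$G*h_{X,V}\to G$. It is spanned by the elements $G(f)(gr)$, where $g$ is an
element of $G$ and $f$ a morphism of $M$. The quotient by an ideal is again a
weighted monoid.
\end{blanko}

\begin{blanko}{Split extensions.}\label{split}
A morphism of weighted monoids $F\to F'$ is a \emph{split extension} if it is
invertible in weight $\emptyset$ and has a retraction as a map of $F$-modules in
$\WW$. In particular it is injective. Split extensions are closed under
transfinite composition: one composes retractions at successor stages and passes
to the colimit at limit stages. They are also stable under pushout along any
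morphism $F\to G$, since the pushout is $G*_FF'$, and $G*_F-$ can be applied to
the retraction.
\end{blanko}

\begin{lemma}\label{lem:factor}
Let $F$ be a weighted monoid, let $V,W$ be disjoint non-empty weights, and let
$t\in F_{V\cup W}(X\otimes Y)$. There is a split extension $F\to F'$ in which
$t=xy$ for some $x\in F'_V(X)$ and $y\in F'_W(Y)$.
\end{lemma}

\begin{proof}
Adjoin variables $x$ and $y$ of these types and weights, to get
\[
G=F[x][y]=F\oplus Fx\oplus Fy\oplus Fxy .
\]
Let $J$ be the ideal generated by $xy-t$, and put $F'=G/J$. Nothing has changed
in weight $\emptyset$.

Give $G$ an additional $\Z$-grading, with $F$ in degree $0$, $x$ in degree $1$
and $y$ in degree $-1$. Since $h_{X,V}*h_{Y,W}=h_{X\otimes Y,V\cup W}$, the
degree-zero part is $G^0=F[s]$, where $s=xy$ is a free variable. The ideal $J$
is homogeneous, and $J^0$ is the ideal of $G^0$ generated by $s-t$. The morphism
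$F[s]\to F$ with $s\mapsto t$ kills $J^0$. So the composite
$F'\to G^0/J^0\to F$, where the first map is the projection onto degree zero, is
an $F$-linear retraction.
\end{proof}

The next lemma adjoins a reason for a tensor to vanish, of the kind that appears
in the classical equational criterion~\cite[I, \S2, no.~11]{Bourbaki}.

\begin{lemma}\label{lem:relation}
Let $F$ be a weighted monoid and let $V,W$ be disjoint non-empty weights. Suppose
that $x_1,\dots,x_n\in F_V(X)$ and $y_1,\dots,y_n\in F_W(Y)$ satisfy
$\sum_ix_iy_i=0$. There is a split extension $F\to F'$ with elements
$u\in F'(X)$ and $a_i\in F'(I)$ such that $x_i=ua_i$ for all $i$, and
$\sum_ia_iy_i=0$.
\end{lemma}

\begin{proof}
Write $V=V_0\sqcup V_1$ with both parts non-empty. Let
$G=F[u][a_1,\dots,a_n]$, where $u$ has type $X$ and weight $V_0$, and the $a_i$
have type $I$ and weight $V_1$. Let $J$ be generated by the elements $ua_i-x_i$
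and by $r=\sum_ia_iy_i$, and put $F'=G/J$. Again nothing has changed in weight
$\emptyset$.

Give $u$ degree $1$ and the $a_i$ degree $-1$. Then $G^1=Fu$, and
$G^0=F[s_1,\dots,s_n]$ with free variables $s_i=ua_i$ of type $X$ and weight
$V$. The ideal $J$ is homogeneous. Its generator $r$ has degree $-1$, and so
contributes to $J^0$ only through products with $G^1=Fu$. Therefore $J^0$ is the
ideal of $G^0$ generated by the $s_i-x_i$ and by $ur=\sum_is_iy_i$. The morphism
$G^0\to F$ with $s_i\mapsto x_i$ kills these, because $\sum_ix_iy_i=0$. We obtain
an $F$-linear retraction $F'\to G^0/J^0\to F$ as before.
\end{proof}

Call a weighted monoid \emph{saturated} if the conclusions of
Lemmas~\ref{lem:factor} and~\ref{lem:relation} always hold with $F'=F$.

\begin{prop}\label{prop:saturated}
If $A$ is saturated and $A_\emptyset$ is strong, then $A$ is strong.
\end{prop}

\begin{proof}
Put $R=A(I)$, and consider $\mu:A(X)\otimes_RA(Y)\to A(X\otimes Y)$. Its image
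contains the elements of weight $\emptyset$ because $A_\emptyset$ is strong, and
those of any other weight by saturation. So $\mu$ is surjective.

For injectivity we move weight across the tensor sign. Let $x\in A_V(X)$ and
$\emptyset\ne V'\subsetneq V$. Saturation, applied to $X=X\otimes I$, gives
$x=x'a$ with $x'\in A_{V'}(X)$ and $a\in A_{V\setminus V'}(I)$. Hence
\begin{equation}\label{eq:move}
x\otimes y=x'\otimes ay\qquad\text{for all }y\in A(Y).
\end{equation}
The weight of the second factor can be shrunk in the same way.

Suppose first that $y$ has weight $W$ with $V\cap W\neq\emptyset$. Choose $V'$
so that $V\setminus V'$ is a non-empty proper subset of $V\cap W$. Then $ay=0$,
so $x\otimes y=0$.

Next fix a weight $U\ne\emptyset$. For $V\subset U$ let $S_V$ be the set of
tensors $x\otimes y$ with $x$ of weight $V$ and $y$ of weight $U\setminus V$.
By~\eqref{eq:move} and its mirror image, $S_V\subset S_{V'}$ whenever
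$\emptyset\neq V'\subset V$ or $V\subset V'\subsetneq U$. Any two non-empty
proper weights $V,V'\subset U$ are joined by a zigzag of inclusions between
weights of the same kind. Indeed, if they meet, use $V\cap V'$. If not, choose
$\emptyset\ne V''\subsetneq V$ and use $V\supset V''\subset V''\cup V'\supset V'$.
So the sets $S_V$ with $\emptyset\ne V\subsetneq U$ all coincide, and they
contain $S_\emptyset$ and $S_U$.

Now let $\mu(\xi)=0$. Tensors with overlapping weights vanish, so we can write
$\xi=\sum_U\xi_U$, where $\xi_U$ is a sum of pure tensors whose factors have
complementary weights in $U$. The elements $\mu(\xi_U)$ have different weights,
so each is zero. The element $\xi_\emptyset$ comes from
$A_\emptyset(X)\otimes_{A_\emptyset(I)}A_\emptyset(Y)$, where it vanishes because
$A_\emptyset$ is strong. For $U\neq\emptyset$, fix
$\emptyset\neq V\subsetneq U$. By the previous paragraph
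$\xi_U=\sum_ix_i\otimes y_i$, with all $x_i$ of weight $V$ and all $y_i$ of
weight $U\setminus V$. Since $\sum_ix_iy_i=0$, saturation provides $u$ and $a_i$
as in Lemma~\ref{lem:relation}, and then
$\xi_U=\sum_iua_i\otimes y_i=u\otimes\sum_ia_iy_i=0$.
\end{proof}

\begin{thm}\label{thm:strong}
Every weighted monoid $F$ with $F_\emptyset$ strong has a split extension
$F\to A$ with $A$ strong.
\end{thm}

\begin{proof}
The instances of Lemmas~\ref{lem:factor} and~\ref{lem:relation} in $F$ form a
set. Well-order this set and solve the instances in turn, taking colimits at
limit stages. By~\ref{split} this gives a split extension $F\to F^{(1)}$. Repeat
with $F^{(1)}$ in place of $F$, and let $A$ be the union of the resulting chain
$F\subset F^{(1)}\subset F^{(2)}\subset\cdots$. An instance in $A$ involves
finitely many elements, so it lies in some $F^{(n)}$ and is solved in
$F^{(n+1)}$. Thus $A$ is saturated. Since $A_\emptyset=F_\emptyset$,
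Proposition~\ref{prop:saturated} applies.
\end{proof}

\begin{blanko}{Relation with exactness.}
By~\cite[\S2]{BKW}, left Kan extension along a monoidal functor preserves strong
monoidality just when that functor is Guitart exact. The theorem says what can
be saved in general. Let $M$ be nullary hereditary and let $G:M\to\Mod_k$ be any
lax monoidal functor. Put $F_\emptyset=h_I$ and $F_U=G$ for $U\neq\emptyset$. We
obtain an algebra $A$ and split monomorphisms $i_U:G\to A$ for $U\ne\emptyset$,
such that $i_V(x)\,i_W(y)=i_{V\cup W}(xy)$ whenever $V$ and $W$ are disjoint.
\end{blanko}

\section{Faithful algebras and natural operations}\label{sec:embedding}

\begin{thm}\label{thm:faithful}
If $M$ is nullary hereditary, then it has an algebra $A:M\to\Mod_R$ which is
faithful and reflects isomorphisms.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:strong} to $F=\mathbf 1\oplus\bigoplus_Xh_{X,\Omega}$,
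where $X$ runs over the objects of $M$. Every $h_X$ is then a direct summand of
the functor $A$. So if $A(f)$ is zero, or invertible, then so is $M(X,f)$ for
all $X$, and hence so is $f$.
\end{proof}

\begin{blanko}{Natural operations.}
A \emph{natural operation} from $X$ to $Y$ assigns to every algebra $A$ of $M$ an
$A(I)$-linear map $\theta_A:A(X)\to A(Y)$, in a way that commutes with all
morphisms of algebras in the sense of~\ref{monoids}. The following result is the
analogue for props of Lawvere's reconstruction of an algebraic theory from its
models~\cite{Lawvere}. There are no free algebras on which to evaluate
$\theta$, and we use descent along a split extension instead.
\end{blanko}

\begin{thm}\label{thm:full}
If $M$ is nullary hereditary, then for every natural operation $\theta$ from $X$
to $Y$ there is a unique $f\in M(X,Y)$ with $\theta_C=C(f)$ for all algebras $C$.
\end{thm}

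\begin{proof}
Uniqueness follows from Theorem~\ref{thm:faithful}. Let $F=\mathbf 1[z]$, with
$z$ of type $X$ and weight $\Omega$. Choose a split extension $F\subset A$ with
$A$ strong, and an $F$-linear retraction $\rho:A\to F$. Put $w=\theta_A(z)$.

We claim that $w\in F(Y)$. Let $j_1,j_2:A\to A*_FA$ be the two inclusions into
the pushout. In weight $\emptyset$ this pushout is $h_I$, so it embeds in an
algebra $D$ by Theorem~\ref{thm:strong}. The two morphisms of algebras $A\to D$
agree on $z$, and therefore on $w$. Hence $j_1(w)=j_2(w)$. Applying
$\rho*\id:A*_FA\to A$ gives $\rho(w)=w$, as claimed. We can thus write
\[
w=(c,f)\in F(Y)=M(I,Y)\oplus M(X,Y).
\]

Now let $C$ be any algebra and $x\in C(X)$. Extension of scalars gives an
algebra $C'=C\otimes_kk[\varepsilon]/(\varepsilon^2)$. It is a weighted monoid,
with $C$ in weight $\emptyset$ and $\varepsilon C$ in weight $\Omega$. Consider
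the morphism $F\to C'$ with $z\mapsto\varepsilon x$. The pushout $C'*_FA$ is a
split extension of $C'$, so it embeds in an algebra $D'$. By naturality for
$A\to D'$, the element $\theta_{D'}(\varepsilon x)$ is the image of $w$. Since
$C'\to D'$ is an injective morphism of algebras, it follows that
\[
\theta_{C'}(\varepsilon x)=C(c)(1)+\varepsilon\,C(f)(x).
\]
The left-hand side equals $\varepsilon\,\theta_C(x)$, by linearity and by
naturality for $C\to C'$. Comparing the coefficients of $\varepsilon$ gives
$\theta_C(x)=C(f)(x)$.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $T$ be a $k$-linear theory whose prop is nullary hereditary. An equation that
holds in all $T$-algebras over all $k$-algebras is derivable, and so holds for
$T$-algebras in every $k$-linear monoidal category. Likewise, if $T$ is an
unenriched theory and $\Z[M_T]$ is nullary hereditary, then an equation valid
over all rings holds in every monoidal category.\qed
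\end{cor}

\begin{blanko}{Examples.}\label{examples}
(a) If every generator has an input, then the only diagram with empty source is
the empty one. So $M(I,X)=0$ for every non-empty word $X$, and $M$ is nullary
hereditary whatever the equations are. In particular every linear operad,
including that of~\cite{LL}, has a faithful coalgebra over some ring.

(b) Let $M$ be any quotient of the $k$-linear prop for bialgebras or for Hopf
algebras, with colour $H$, unit $\eta$ and counit $\epsilon$. The axioms show
that $M(I,H^{\otimes n})$ is spanned by $\eta^{\otimes n}$. It is free of rank
one over $M(I,I)$, because $\epsilon\eta=\id_I$. So $M$ is nullary hereditary.
Thus an implication between Hopf algebra identities which is true over all rings
is true, for instance, for differential graded Hopf algebras. Its proof may use
elements in ways that have no diagrammatic meaning.

(c) Let $M$ consist of the tensor powers of a line of degree $1$ in graded
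$\mathbb Q$-vector spaces, with the Koszul sign rule. We obtain a module $L$ over
a $\mathbb Q$-algebra such that $x\otimes y=-y\otimes x$ for all $x,y\in L$,
although no tensor power of $L$ vanishes.
\end{blanko}

\begin{cor}\label{cor:properad}
Let $P$ be a coloured properad over a field $k$. The prop generated by $P$ has a
faithful algebra over some $k$-algebra if and only if every operation of $P$
with no inputs and at least two outputs is zero.
\end{cor}

\begin{proof}
The morphisms of this prop $M$ are freely obtained from the operations of $P$ by
horizontal concatenation (cf.~\cite{Vallette}). Thus $K=M(I,I)$ is the symmetric
algebra on $P(\emptyset;\emptyset)$, and
\[
M(I,y_1\otimes\dots\otimes y_n)=K\otimes\bigoplus_{\pi}\bigotimes_{b\in\pi}
P\big(\emptyset;(y_j)_{j\in b}\big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Under the stated
condition only the discrete partition contributes, so $M$ is nullary hereditary.

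Otherwise take a non-zero operation $t:I\to y\otimes Y$ of $P$, with $y$ a colour
and $Y$ a non-empty word. In a given algebra, $t$ is a sum of some number $N$ of
pure tensors. So the antisymmetrisation of $t^{\otimes(N+1)}$ over the $N+1$
copies of $y$ acts as zero. It is non-zero in $M$, since its terms are non-zero
and belong to different partitions.
\end{proof}

\section{Finite rank and the identities of coalgebras}\label{sec:rank}

All the negative results rest on the following observation.

\begin{lemma}\label{lem:triangle}
Let $R$ be a ring and $c\in R$. Suppose that there are functions
$\alpha_\nu,\beta_\nu:\N\to R$, for $1\le\nu\le N$, with
\[
\sum_\nu\alpha_\nu(i)\beta_\nu(j)=
\begin{cases}c&\text{if }i\ge j,\\0&\text{if }i<j.\end{cases}
\]
Then $c^{N+1}=0$. If $R$ is Noetherian, then $c=0$.
\end{lemma}

\begin{proof}
The submatrix with $0\le i,j\le N$ has determinant $c^{N+1}$, and it factors
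through $R^N$. This gives the first claim. All rows of the infinite matrix lie in
the module generated by the $\beta_\nu$. If $R$ is Noetherian, some row $i$ is
therefore a linear combination of earlier rows. Those have entry $0$ in column
$i$, where row $i$ has entry $c$.
\end{proof}

To exploit this, we express $\Pi^1_1$ sets by means of limits of eventually
constant sequences.

\begin{lemma}\label{lem:limit}
For every $\Pi^1_1$ set $B\subset\N$ there are computable functions $r:\N\to\N$
and $s:\N^2\to\N$, and a function $\chi:\N\to\{0,1\}$, such that:
\begin{enumerate}
\item[(L1)] $\chi(0)=1$, and $\chi(r(m))=1$ if and only if $m\in B$;
\item[(L2)] for each $n$, we have $\chi(s(n,i))=\chi(n)$ for all but finitely
many $i$;
\item[(L3)] if a set $D\subset\N$ contains $0$, and contains $n$ whenever it
contains $s(n,i)$ for all $i$, then $D\supset\chi^{-1}(1)$.
\end{enumerate}
\end{lemma}

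\begin{proof}
Take trees $\mathcal T_m$ for $B$ as in~\ref{trees}, and let $\mathcal T$ be
their disjoint union. Identify $\N$ computably with the set of finite subsets of
$\mathcal T$, so that $0$ is the empty set. Let $r(m)$ be the set consisting of
the root of $\mathcal T_m$. Let $s(S,i)$ be the set of nodes of $\mathcal T$
obtained by appending a number $\le i$ to a node in $S$. Put $\chi(S)=1$ if no
node in $S$ lies on an infinite branch, and $\chi(S)=0$ otherwise.

Condition (L1) is clear. If $\chi(S)=1$, then $\chi(s(S,i))=1$ for all $i$. If
a node in $S$ lies on an infinite branch, then $s(S,i)$ contains the next node of
that branch for all large $i$. This proves (L2). When $\chi(S)=1$, every node in
$S$ has an ordinal rank. If $S$ is also non-empty, then each $s(S,i)$ is empty or
has smaller maximal rank than $S$. So (L3) follows by induction on the maximal
rank.
\end{proof}

\begin{blanko}{The theory $T_B$.}
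Fix $B,r,s,\chi$ as in the lemma, and define the computable function
\[
\varphi(n,i,j)=\begin{cases}n&\text{if }i\ge j,\\ s(n,i)&\text{if }i<j.\end{cases}
\]
By~\ref{machines} there is a machine with $d\ge3$ registers, halting state $q_0$
and another state $q_1$ which, started in $q_1$ with any contents
$\bn=(n_1,\dots,n_d)$, halts with contents $(\varphi(n_1,n_2,n_3),0,\dots,0)$.

The theory $T_B$ has one colour $Y$, and generators
\[
t_l,\ z_l,\ a:Y\to Y,\qquad q,\ e:Y\to I,\qquad\delta:Y\to Y\otimes Y,
\]
where $1\le l\le d$ and $q$ runs over the states. Its equations are as follows.
\begin{enumerate}
\item[(T1)] For $l\neq l'$, each of $t_l,z_l$ commutes with each of
$t_{l'},z_{l'}$.
\item[(T2)] If $q$ has instruction $\mathrm{inc}(l,q')$, then $q=q't_l$. If $q$
has instruction $\mathrm{dec}(l,q',q'')$, then $qt_l=q'$ and $qz_l=q''z_l$.
\item[(T3)] $\delta t_2=(a\otimes1)\delta$, \ $\delta t_3=(1\otimes a)\delta$,
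\ and \ $(e\otimes e)\delta=q_1$.
\end{enumerate}
Every generator and every equation has exactly one input. Reversing the diagrams
therefore gives a finite presentation of a one-coloured operad in sets, whose
coalgebras are the $T_B$-algebras.

Write $[\bn]=t_1^{n_1}\cdots t_d^{n_d}z_1\cdots z_d$, omitting trailing zeros of
$\bn$, and put
\[
x_n=q_0[n]:Y\to I\qquad(n\in\N).
\]
By (T1), the word $[\bn]$ can be rearranged to begin with $t_l$ if $n_l>0$, and
with $z_l$ if $n_l=0$. So (T2) gives $q[\bn]=q'[\bn']$ whenever the machine
passes from $(q,\bn)$ to $(q',\bn')$. Together with (T3) this yields
\begin{equation}\label{eq:hankel}
x_{\varphi(n,i,j)}=q_1[n,i,j]=(ea^i\otimes ea^j)\,\delta\,[n].
\end{equation}
\end{blanko}

\begin{lemma}\label{lem:sound}
Let $y$ be an element of a $T_B$-algebra over $R$, and let $\chi(n)=1$. Then
$x_n(y)-x_0(y)$ is nilpotent. It is zero if $R$ is Noetherian.
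\end{lemma}

\begin{proof}
Let $\bar R=R$ if $R$ is Noetherian, and otherwise let $\bar R$ be $R$ modulo its
nilradical. Let $D$ be the set of $n$ such that $x_n(y)=x_0(y)$ in $\bar R$. It
contains $0$. Suppose that it contains $s(n,i)$ for all $i$. Then the matrix
\[
\big(x_{\varphi(n,i,j)}(y)-x_0(y)\big)_{i,j}
\]
over $\bar R$ has entries $0$ for $i<j$, and $c=x_n(y)-x_0(y)$ for $i\ge j$. The
element $\delta[n]y$ is a finite sum of pure tensors. So by~\eqref{eq:hankel} the
matrix is a finite sum of matrices of the form $\alpha(i)\beta(j)$, one of them
being the constant matrix $-x_0(y)$. Lemma~\ref{lem:triangle} gives $c=0$ in
$\bar R$, that is, $n\in D$. We conclude by (L3).
\end{proof}

\begin{lemma}\label{lem:model}
There is a $T_B$-algebra on the free abelian group $Y=\Z[\N^d]$ in which $x_n$
sends every basis element to $\chi(n)$.
\end{lemma}

\begin{proof}
On basis elements, let $t_l$ add $1$ to the $l$th coordinate, and let $z_l$ set
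that coordinate to $0$. Put $q(\bn)=\chi(n'_1)$ if the machine started in
$(q,\bn)$ halts with contents $\bn'$, and $q(\bn)=0$ if it never halts. Then (T1)
and (T2) hold, the $x_n$ act as stated, and
$q_1(\bn)=\chi(\varphi(n_1,n_2,n_3))$.

The group $L$ of eventually constant sequences of integers is free of countably
infinite rank. Choose any isomorphism $L\cong Y$. Use it to define $a$ as the
shift of sequences and $e$ as evaluation at $0$, so that $ea^i$ is evaluation at
$i$. With $1_{(\cdots)}$ denoting an indicator function, we have
\[
\chi(\varphi(n,i,j))=\chi(n)+\sum_m\big(\chi(s(n,m))-\chi(n)\big)\,
1_{(i=m)}\,1_{(j>m)} .
\]
By (L2), only finitely many of the coefficients $\chi(s(n,m))-\chi(n)$ are
non-zero. Hence there is $\omega_n\in L\otimes L$ with
$(ea^i\otimes ea^j)(\omega_n)=\chi(\varphi(n,i,j))$ for all $i,j$. Setting
$\delta(\bn)=(a^{n_2}\otimes a^{n_3})(\omega_{n_1})$ makes (T3) hold.
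\end{proof}

We refer to this algebra, and to its extension of scalars to any ring, as the
\emph{standard algebra}. It remains to bound the complexity from above.

\begin{prop}\label{prop:upper}
If $T$ is a finite theory and $\KK$ is a standard class, then $\Id_\KK(T)$ is
$\Pi^1_1$, uniformly in $T$. The same holds for finite linear theories and linear
equations over a single computable field.
\end{prop}

\begin{proof}
An algebra can be described by a ring, a module for each colour, and a function
for each generator, which sends a tuple of input elements to a finite formal
linear combination of tuples of output elements. Two formal combinations are
equal in the tensor product if and only if their difference is a finite
combination of multilinearity relations. So the multilinearity of the
generators, and each equation, can be stated in the form: for all tuples there
exists a finite witness.

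Suppose that $f=g$ fails at some tuple in some algebra. Close this tuple under
the ring and module operations, the functions for the generators, and a choice of
witnesses for multilinearity and for the equations of $T$. If $\KK$ consists of
fields, close also under inverses, and if it is a single computable field,
include all of that field. The result is a countable algebra. In it $f=g$ still
fails, since a witness there would be a witness in the original algebra.

A countable structure of this kind is coded by a function $\N\to\N$. That such a
function codes a $T$-algebra of the required kind in which $f=g$ fails is an
arithmetical condition. So the failure of $f=g$ is $\Sigma^1_1$. This covers all
cases except $\mathbb C$. Every countable field of characteristic zero embeds in
$\mathbb C$, and extension of fields is faithful. So $\mathbb C$ has the same
identities as the class of all fields of characteristic zero.
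\end{proof}

\begin{thm}\label{thm:operad}
Let $R$ be a non-zero ring which is Noetherian or reduced. The equation
$x_{r(m)}=x_0$ holds in all $T_B$-algebras over $R$ if and only if $m\in B$.
Consequently, if $B$ is $\Pi^1_1$-complete, then so is $\Id_\KK(T_B)$ for every
standard class $\KK$ of fields.
\end{thm}

\begin{proof}
If $m\in B$, the equation holds by (L1) and Lemma~\ref{lem:sound}. If
$m\notin B$, its two sides take the values $0$ and $1$ on a basis element of the
standard algebra. Thus $B$ reduces to $\Id_\KK(T_B)$, which is $\Pi^1_1$ by
Proposition~\ref{prop:upper}.
\end{proof}

By contrast, the identities of $T_B$ valid over all rings are the derivable ones,
by~\ref{cor:transfer} and~\ref{examples}(a), and so they are recursively
enumerable. When $B$ is $\Pi^1_1$-complete, some equation $x_{r(m)}=x_0$ therefore
holds over all Noetherian rings and all reduced rings without being derivable.

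\begin{cor}\label{cor:sane}
Over a computable field $k$, it is $\Sigma^1_1$-complete to decide whether a
finitely presented one-coloured $k$-linear operad has a non-zero coalgebra.
\end{cor}

\begin{proof}
The problem is $\Sigma^1_1$ by Proposition~\ref{prop:upper}, applied to the
equation $\id=0$. Let $B$ be $\Pi^1_1$-complete. Given $m$, add to $T_B$ a
generator $\delta':Y\to Y\otimes Y$ and the equation
$((x_0-x_{r(m)})\otimes1)\delta'=\id_Y$. If $m\in B$, this forces $Y=0$. If
$m\notin B$, the standard algebra satisfies it with
$\delta'(y)=\mathbf 0\otimes y$, where $\mathbf 0$ is the basis element
$(0,\dots,0)$.
\end{proof}

\section{Finite axiomatisation of $\Pi^1_1$ theories}\label{sec:higman}

So far the set $B$ governs only the equations between the functionals $x_n$, and
only up to nilpotents. We first remove the nilpotents, and then let $B$ govern
arbitrary equations.

\begin{blanko}{The theory $T_B^+$.}
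Add to $T_B$ generators $o:I\to Y$ and $\Delta:Y\to Y\otimes Y$, with equations
\[
z_lo=o,\quad q_0o=\id_I,\quad\Delta o=o\otimes o,\quad
\Delta t_1=(t_1\otimes t_1)\Delta,\quad(q_0\otimes q_0)\Delta=q_0 .
\]
In an algebra over $R$, the diagrams $\xi_n=x_no=q_0t_1^no$ are elements of $R$.
\end{blanko}

\begin{lemma}\label{lem:plus}
In every $T_B^+$-algebra, over any ring, $\xi_{r(m)}=1$ for all $m\in B$. The
standard algebra extends to a $T_B^+$-algebra with $\xi_n=\chi(n)$ for all $n$.
\end{lemma}

\begin{proof}
We have $\xi_0=1$ and $\xi_n=(q_0\otimes q_0)\Delta t_1^no=\xi_n^2$. For $m\in B$
the idempotent $1-\xi_{r(m)}$ is nilpotent by Lemma~\ref{lem:sound}, and hence
zero. In the standard algebra take $o=\mathbf 0$ and $\Delta(\bn)=\bn\otimes\bn$.
The equations hold because $q_0(\bn)=\chi(n_1)\in\{0,1\}$ and $\chi(0)=1$.
\end{proof}

For $\Pi^1_1$-complete $B$, the identities of $T_B^+$ valid over all rings are
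thus $\Pi^1_1$-complete. This gives the last entry of the table in the
Introduction.

\begin{cor}\label{cor:fibre}
Over a computable field $k$, it is $\Sigma^1_1$-complete to decide whether a
finitely presented $k$-linear prop has a linear strong monoidal functor to
$k$-vector spaces.
\end{cor}

\begin{proof}
Such a functor exists if and only if $\id_I=0$ is not valid, which is a
$\Sigma^1_1$ condition. The theory $T_B^+$ with the further equation
$\xi_{r(m)}=0$ has an algebra over $k$ if and only if $m\notin B$.
\end{proof}

\begin{blanko}{Stacks.}\label{stacks}
Let $\Sigma$ be a finite signature. Add a colour $S$ and, for each colour $c$ of
$\Sigma$, generators
\[
\push_c:c\otimes S\to S,\qquad\pop_c:S\to c\otimes S,\qquad
\iota:I\to S,\qquad\pi:S\to I,
\]
with equations $\pop_c\push_c=\id$ and $\pi\iota=\id$. Every $\Sigma$-algebra
extends to this theory. Take for $S$ the tensor algebra on the direct sum of its
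modules, and for the new generators the evident inclusions of, and projections
onto, direct summands.

For a word $X$ of colours of $\Sigma$, iteration gives $\push_X:X\otimes S\to S$
and $\pop_X:S\to X\otimes S$ with $\pop_X\push_X=\id$. For a $\Sigma$-diagram
$f:X\to X'$ put
\[
\bar f=\push_{X'}(f\otimes\iota\pi)\pop_X:S\to S,\qquad
\hat f=\iota\pi\otimes\bar f:Z\to Z,
\]
where $Z=S\otimes S$. We recover $\bar f$ as $(\pi\otimes1)\hat f(\iota\otimes1)$,
and $f$ as $(1\otimes\pi)\pop_{X'}\bar f\push_X(1\otimes\iota)$. So for parallel
diagrams $f$ and $g$, the equations $f=g$ and $\hat f=\hat g$ are equivalent in
any algebra.
\end{blanko}

\begin{lemma}\label{lem:words}
There is a finite set $\Lambda$ of diagrams $Z\to Z$ such that from any
$\Sigma$-diagram $f$ one can compute a word in $\Lambda$ whose composite is
derivably equal to $\hat f$.
\end{lemma}

\begin{proof}
Call $\gamma:X\to X'$ \emph{elementary} if it is a generator of $\Sigma$ or the
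symmetry of two colours, and put $\gamma^+=\push_{X'}(\gamma\otimes1)\pop_X$. Let
$\lambda_c:Z\to Z$ pop a factor $c$ from the second stack and push it onto the
first, and let $\rho_c$ do the reverse. Let $\Lambda$ consist of all $\lambda_c$,
$\rho_c$ and $1\otimes\gamma^+$, together with $\iota\pi\otimes1$ and
$1\otimes\iota\pi$.

For $\theta:S\to S$ write $\theta^X=\push_X(1\otimes\theta)\pop_X$. The equation
$\pop_c\push_c=\id$ gives $\rho_c(1\otimes\theta)\lambda_c=1\otimes\theta^c$, and
we have $\theta^{cX}=(\theta^X)^c$. So if $1\otimes\theta$ is a word in $\Lambda$,
then so is $1\otimes\theta^X$. Every diagram is a composite of layers
$1_X\otimes\gamma\otimes1_{X''}$ with $\gamma$ elementary, and
\[
\overline{\id_X}=(\iota\pi)^X,\qquad
\overline{(1_X\otimes\gamma\otimes1_{X''})\circ f}=(\gamma^+)^X\circ\bar f .
\]
By induction on the number of layers we obtain a word for $1\otimes\bar f$.
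Composing with $\iota\pi\otimes1$ gives $\hat f$.
\end{proof}

\begin{thm}\label{thm:higman}
Let $\Sigma$ be a finite signature and $E$ a $\Pi^1_1$ set of $\Sigma$-equations.
There is a finite theory $T$ containing $\Sigma$ such that, over every ring, a
$\Sigma$-algebra extends to a $T$-algebra if and only if it satisfies $E$.
\end{thm}

\begin{proof}
Enumerate all $\Sigma$-equations computably as $f_m=g_m$, and let $B$ be the set
of indices of those in $E$. Take $r,s,\chi$ for $B$ as in Lemma~\ref{lem:limit}.
By Lemma~\ref{lem:words} and~\ref{machines}, there is a printing machine with
alphabet $\Lambda$, halting state $p_0$ and states $p_1,p_2$ that behaves as
follows. Started in $p_1$, respectively $p_2$, with any contents whose first
entry is $m$, it prints the word for $\hat f_m$, respectively $\hat g_m$, from
left to right, and halts with contents $(r(m),0,\dots,0)$. We choose this machine
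and the one defining $T_B$ to have the same number $d$ of registers.

The theory $T$ consists of $T_B^+$, the stack theory~\ref{stacks} on $\Sigma$,
and a generator $p:Y\otimes Z\to Z$ for each state $p$ of the printing machine.
According to the instruction of $p$, we impose
\begin{align*}
\mathrm{inc}(l,p')&:\quad p=p'(t_l\otimes1),\\
\mathrm{dec}(l,p',p'')&:\quad p(t_l\otimes1)=p'\quad\text{and}\quad
p(z_l\otimes1)=p''(z_l\otimes1),\\
\mathrm{print}(\lambda,p')&:\quad p=\lambda p'.
\end{align*}
Finally we impose $p_0=q_0\otimes\id_Z$ and $p_1=p_2$.

In a $T$-algebra, following the two computations step by step gives
\[
p_1([m]o\otimes1)=\xi_{r(m)}\,\hat f_m,\qquad
p_2([m]o\otimes1)=\xi_{r(m)}\,\hat g_m .
\]
If $m\in B$, then $\xi_{r(m)}=1$ by Lemma~\ref{lem:plus}, so $\hat f_m=\hat g_m$
and hence $f_m=g_m$. The underlying $\Sigma$-algebra therefore satisfies $E$.

Conversely, take a $\Sigma$-algebra satisfying $E$. Extend it by the tensor
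algebra $S$ and the standard $T_B^+$-algebra $Y$. If the printing machine, started
in $(p,\bn)$, halts with contents $\bn'$ after printing a word with composite
$w:Z\to Z$, put
\[
p(\bn\otimes v)=\chi(n'_1)\,w(v)\qquad(v\in Z).
\]
If it never halts, put $p(\bn\otimes v)=0$. The equations for the instructions
and for $p_0$ hold by construction. For $n_1=m$, the maps $p_1(\bn\otimes-)$ and
$p_2(\bn\otimes-)$ are $\chi(r(m))\hat f_m$ and $\chi(r(m))\hat g_m$. These agree
if $m\in B$, since then $f_m=g_m$, and both vanish if $m\notin B$. Hence
$p_1=p_2$.
\end{proof}

Combining this with Proposition~\ref{prop:upper} gives the exact expressive power
of finite theories.

\begin{cor}
Let $\KK$ be a standard class, and let $E$ be a set of equations in a finite
signature $\Sigma$. The following are equivalent.
\begin{enumerate}
\item[(1)] $E$ is the set of $\Sigma$-equations in $\Id_\KK(T)$, for some finite
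theory $T$ containing $\Sigma$.
\item[(2)] $E$ is $\Pi^1_1$, and contains every equation that holds in all
algebras of $(\Sigma,E)$ over rings in $\KK$.\qed
\end{enumerate}
\end{cor}

For example, let $G$ be a finitely generated group. The complex representations
of $G$ are the underlying structures of the algebras of a finite theory if and
only if the word problem of $G$ is $\Pi^1_1$. Sufficiency is
Theorem~\ref{thm:higman}, and necessity follows from
Proposition~\ref{prop:upper} because the regular representation is faithful. If
the finite theory is required to be an operad, the same argument forces the word
problem to be recursively enumerable.

\appendix
\section{Appendix: Trees and register machines}

\begin{blanko}{Kleene's normal form.}\label{trees}
A \emph{tree} is a non-empty set of finite sequences of natural numbers that is
closed under initial segments. A set $B\subset\N$ is $\Pi^1_1$ if and only if
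there are trees $\mathcal T_m$, with the relation $\sigma\in\mathcal T_m$
decidable, such that $m\in B$ exactly when $\mathcal T_m$ has no infinite branch.
A node lying on no infinite branch has an ordinal rank, which exceeds the ranks
of its children. There exist $\Pi^1_1$-complete sets, meaning $\Pi^1_1$ sets to
which all others reduce by computable functions, and they are not $\Sigma^1_1$.
See~\cite[Chapter~16]{Rogers}.
\end{blanko}

\begin{blanko}{Register machines.}\label{machines}
A machine has $d$ registers, each holding a natural number, and finitely many
states, one of which is the halting state. Every other state carries one
instruction, of one of two kinds.
\begin{itemize}
\item $\mathrm{inc}(l,q')$: add $1$ to register $l$ and go to $q'$.
\item $\mathrm{dec}(l,q',q'')$: if register $l$ is non-zero, subtract $1$ and go
to $q'$; otherwise go to $q''$.
\end{itemize}
Every computable function $\psi:\N^n\to\N$ is computed by such a
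machine~\cite[Chapter~11]{Minsky}. Registers can be cleared, so for every
sufficiently large $d$ we may arrange that arbitrary initial contents
$(m_1,\dots,m_d)$ lead to the final contents $(\psi(m_1,\dots,m_n),0,\dots,0)$.

A \emph{printing machine} with finite alphabet $\Lambda$ may also have
instructions $\mathrm{print}(\lambda,q')$, which output $\lambda\in\Lambda$ and
go to $q'$ without changing the registers. It can print any word that depends
computably on its input, by computing the letters one after another. Several
machines can be merged into one by identifying their halting states.
\end{blanko}

\end{document}
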